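\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}

\newcommand{\Sp}{{\mathcal{S}p}^{\Sigma}}
\newcommand{\Seq}{\mathcal{S}eq}
\newcommand{\V}{\mathcal{V}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\cf}{\mathrm{c}}
\newcommand{\fb}{\mathrm{f}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Oper}{Oper}
\DeclareMathOperator{\Ex}{Ex}
\DeclareMathOperator*{\hocolim}{hocolim}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

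\begin{document}
\title[Monoidal fibrant replacement and coloured operads]{A monoidal fibrant replacement \\ and the model structure on coloured operads \\ in symmetric spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a lax symmetric monoidal fibrant replacement functor for the positive model structure on symmetric spectra. Together with Quillen's path object argument, it gives a short proof of the theorem of Guti\'errez and Vogt that coloured operads in symmetric spectra form a model category with colourwise weak equivalences and fibrations. The proof uses no trees, no filtrations of pushouts of algebras and no homotopy theory of symmetric powers. It applies equally to algebras over any coloured operad in symmetric spectra.
\end{abstract}

\maketitle

\section{Introduction}
Berger and Moerdijk \cite{BM03}, \cite{BM07} obtained model structures on categories of operads by a short argument that goes back to Quillen \cite[II.4]{Qui67}. Weak equivalences and fibrations are defined on underlying objects, and the model category axioms follow formally once fibrant replacements and path objects can be formed within the category of operads. This is possible whenever both are given by lax symmetric monoidal functors on the base category.

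For spectra, path objects come from the simplicial cotensor, and the obstacle is the fibrant replacement. A result of Lewis \cite{Lew91} rules out a symmetric monoidal one when the sphere is cofibrant, so one turns to the positive model structure. Kro \cite{Kro07} found such a functor for orthogonal spectra. He also observed that his formula fails for symmetric spectra, already for $F_1S^1$, and that a different technique would be needed there \cite[Remark 3.4]{Kro07}.

Guti\'errez and Vogt \cite[Corollary 4.2]{GV} proved that coloured operads in symmetric spectra nevertheless form a model category. They present these operads as algebras over a coloured operad of trees, and then invoke a theorem of Elmendorf and Mandell \cite[Theorem 1.3]{EM06}, which carries the homotopical content. The proof of that theorem, like those of its extensions by Harper \cite{Har09} and by Pavlov and Scholbach \cite{PS19}, has two substantial parts. One is a filtration of pushouts of free maps of algebras. The other is an analysis of the $\Sigma_n$-action on iterated pushout-products of positive cofibrations, a delicate matter, as the corrigendum to \cite{Har09} shows.

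In this note we construct the missing fibrant replacement, which makes both parts, and the trees, unnecessary. Let $F=F_1S^0$. The $n$-th level of a spectrum $X$ is the space of maps $F^{\wedge n}\to X$. We enlarge it to a space of diagrams
\[
F^{\wedge n}\xleftarrow{\ \sim\ }Z_1\wedge\cdots\wedge Z_n\longrightarrow X
\]
with the $Z_i$ cofibrant. Such diagrams are multiplied by smashing them together. Because the list $(Z_1,\dots,Z_n)$ is part of the data, this product is strictly associative and commutative. For $n\ge 1$, every cofibrant spectrum is the smash product of such a list, and right properness then shows that the enlarged space is invariant under stable equivalences in $X$. This invariance makes the construction a positive fibrant replacement. The facts about symmetric spectra that we use are listed in Section~\ref{models}; none of them concerns operads or symmetric powers.

Both ingredients are borrowed. Diagrams of this shape are Jardine's cocycles \cite{Jar09}, and Lemma~\ref{invariance} adapts his proof of their homotopy invariance; see \cite{Low15} for their relation to mapping spaces. Lists of length $n$ in level $n$ are used by Schlichtkrull and Solberg \cite[\S7]{SS16} to rectify permutative categories. Our contribution is to combine the two into a fibrant replacement. Multiplicative replacements of another kind have been derived from Shipley's detection functor \cite{Shi00}, \cite{Hel13}. That functor is linked to the identity by a zigzag, whereas the path object argument needs a monoidal transformation out of the identity. Symmetric spectra are also listed in \cite{Car24} among the examples for the path object argument, but we know of no earlier construction with all the properties in Definition~\ref{replacement}.

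The theorem of Guti\'errez and Vogt is proved as Theorem~\ref{main}. In the last section we recover their application to localizations of algebras and module spectra. The lifting argument used there is theirs, and is included for completeness.

\section{Symmetric spectra and coloured operads}
Throughout, \emph{spectrum} means symmetric spectrum of simplicial sets, and symmetric monoidal functors are understood to be lax. We write $B\mathcal{C}$ for the nerve of a small category $\mathcal{C}$.

\begin{definition}\label{replacement}
A \emph{symmetric monoidal fibrant replacement} on a monoidal model category is a symmetric monoidal endofunctor $R$ with a monoidal natural transformation $\eta\colon\mathrm{Id}\to R$ such that, for every $X$, the object $RX$ is fibrant and $\eta_X$ is a weak equivalence.
\end{definition}

\subsection{Symmetric spectra}
Let $\Seq$ be the category of \emph{symmetric sequences}, that is, functors from finite sets and bijections to pointed simplicial sets. It has a symmetric monoidal product for which a map $K\otimes K'\to K''$ is a family of maps $K(M)\wedge K'(N)\to K''(M\sqcup N)$ natural in $M$ and $N$. The category $\Sp$ of spectra consists of the modules over the commutative monoid $S$ with $S(N)=\bigwedge_N S^1$, and its smash product is $\otimes_S$; see \cite[\S2]{HSS00}. The forgetful functor $V\colon\Sp\to\Seq$ is symmetric monoidal. We put $X_n=X(\{1,\dots,n\})$. The mapping space $\Map(Z,X)$ has as $q$-simplices the maps $Z\wedge\Delta^q_+\to X$, or equivalently the maps $Z\to X^{\Delta^q}$.

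Smash products indexed by a finite set are formed using a chosen ordering, and different choices are identified by the coherence isomorphisms. Let $F_n$ be the left adjoint of $X\mapsto X_n$, and put $F=F_1S^0$ and $F^N=\bigwedge_{N}F$. Then $F^N$ is the free $S$-module on the symmetric sequence represented by $N$, so
\begin{equation}\label{yoneda}
X(N)\cong\Map(F^N,X).
\end{equation}
The Yoneda embedding and the free module functor are strong symmetric monoidal. Hence, under \eqref{yoneda}, bijections act by reindexing the factors of $F^N$, and the product $X(M)\wedge Y(N)\to(X\wedge Y)(M\sqcup N)$ is the smash product of maps.

\subsection{Model structures}\label{models}
A \emph{positive $\Omega$-spectrum} is a spectrum $X$ such that, for $n\ge1$, the space $X_n$ is a Kan complex and $X_n\to\Omega X_{n+1}$ is a weak equivalence. It is an \emph{$\Omega$-spectrum} if this also holds for $n=0$. We use the following standard facts.
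\begin{itemize}
\item[(S1)] The stable equivalences are the weak equivalences of a simplicial and monoidal model structure on $\Sp$, the \emph{stable} one. Its fibrations are level fibrations, its fibrant objects are the $\Omega$-spectra, and $S$ and $F$ are cofibrant \cite[\S3.4, \S5.3]{HSS00}.
\item[(S2)] It has countable sets of generating cofibrations and trivial cofibrations, whose sources and targets are finite colimits of spectra $F_nK$ with $K$ finite \cite[\S3.4]{HSS00}.
\item[(S3)] A map that is a weak equivalence in all positive levels is a stable equivalence \cite[Theorem 3.1.11]{HSS00}.
\item[(S4)] The pullback of a stable equivalence along a level fibration is a stable equivalence \cite[Lemma 5.5.3]{HSS00}.
\item[(S5)] The \emph{positive} model structure is cofibrantly generated, simplicial and monoidal. Its weak equivalences are the stable equivalences and its fibrant objects are the positive $\Omega$-spectra; see \cite[\S14]{MMSS01}, \cite{Shi04} and \cite[\S3]{PS19}.
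\end{itemize}
A spectrum is \emph{countable} if the sets of simplices of all the $X_n$ are countable. Smash products, finite limits and cotensors with $\Delta^q$ preserve countability.

\begin{lemma}\label{basic}
\begin{itemize}
\item[(i)] For every spectrum $A$, the functor $A\times-$ preserves stable equivalences.
\item[(ii)] The stable model structure has functorial factorizations that commute with filtered colimits and factor maps of countable spectra through countable spectra.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Products preserve level equivalences, so we may assume that $A$ is levelwise a Kan complex. Then $A\times Y\to Y$ is a level fibration, and (S4) applies.

(ii) By (S2), the generators are maps between finitely presentable spectra. So the small object argument takes $\omega$ steps, each of which commutes with filtered colimits. For a map of countable spectra, each step attaches countably many countable cells.
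\end{proof}

We denote the resulting cofibrant and fibrant replacements by $X^{\cf}\to X$ and $X\to X^{\fb}$.

\subsection{Coloured operads}
Fix a set $C$ of colours, and let $D$ be the set of tuples $(c_1,\dots,c_n;c)$ in $C$ with $n\ge0$. A \emph{$C$-coloured operad} in $\Sp$ is a family $P\in(\Sp)^D$ with symmetric group actions permuting the inputs, units $S\to P(c;c)$ and compositions
\begin{multline*}
P(c_1,\dots,c_n;c)\wedge P(b_1,\dots,b_m;c_i)\\
\longrightarrow P(c_1,\dots,c_{i-1},b_1,\dots,b_m,c_{i+1},\dots,c_n;c),
\end{multline*}
satisfying the equivariance, unit and associativity axioms; see \cite[\S2.2]{GV}. These operads form a category $\Oper_C(\Sp)$. A symmetric monoidal endofunctor of $\Sp$, applied colourwise, takes operads to operads, and a monoidal natural transformation induces maps of operads.

\begin{lemma}\label{variety}
The category $\Oper_C(\Sp)$ is locally presentable, and the forgetful functor $U\colon\Oper_C(\Sp)\to(\Sp)^D$ has a left adjoint $\Phi$.
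\end{lemma}
\begin{proof}
A map $S\to X$ is a vertex of $X_0$, and a map $X\wedge Y\to Z$ is a family of maps $X_m\times Y_n\to Z_{m+n}$ satisfying certain equations. The operad axioms are further equations. So both categories are varieties of many-sorted finitary algebras, whose sorts are the triples consisting of an element of $D$, a level and a simplicial degree. Varieties are locally presentable, with limits and filtered colimits computed on underlying sets \cite[\S3.A]{AR94}. Thus $U$ preserves limits and filtered colimits, and it has a left adjoint by \cite[Theorem 1.66]{AR94}.
\end{proof}

\section{A symmetric monoidal fibrant replacement}\label{construction}
In this section, \emph{cofibrant} refers to the stable model structure (S1), so the sphere is cofibrant. By (S1) and Ken Brown's lemma, smash products preserve cofibrant spectra and stable equivalences between them.

\subsection{The indexing categories}
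Choose a set $\mathcal{Z}$ of countable cofibrant spectra that contains $F$ and $S$ and meets every isomorphism class of such spectra.

\begin{definition}
Let $N$ be a finite set. An object $a$ of the small category $\W_N$ is a family $(Z_i)_{i\in N}$ in $\mathcal{Z}$ together with a stable equivalence
\[
w_a\colon Z_a=\bigwedge_{i\in N}Z_i\longrightarrow F^N.
\]
A morphism $a\to b$ is any map $Z_a\to Z_b$ over $F^N$. It need not be a smash product of maps between the factors.
\end{definition}

The constant family $F$, with the identity map, is a terminal object $t_N$. In particular, $B\W_N$ is contractible. A bijection $N\to N'$ induces an isomorphism $\W_N\to\W_{N'}$ by reindexing the factors of both $Z_a$ and $F^N$. Joining two families and smashing the maps defines a functor
\[
\sqcup\colon\W_M\times\W_N\longrightarrow\W_{M\sqcup N},\qquad Z_{a\sqcup b}\cong Z_a\wedge Z_b.
\]

\begin{lemma}\label{lists}
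\begin{itemize}
\item[(i)] The functors $\sqcup$ are natural for bijections, and $t_M\sqcup t_N=t_{M\sqcup N}$. They are strictly associative, commutative and unital, with unit $t_\emptyset$, with respect to the canonical bijections between disjoint unions. For instance, the twist $M\sqcup N\to N\sqcup M$ sends $a\sqcup b$ to $b\sqcup a$.
\item[(ii)] If $N\ne\emptyset$, then $a\mapsto w_a$ is an equivalence from $\W_N$ to the category of all stable equivalences $Z\to F^N$ with $Z$ countable and cofibrant, and maps over $F^N$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) The two sides of each identity have the same underlying family. Their maps to $F^N$, and likewise their morphisms, arise from one smash product of maps by coherence isomorphisms that effect the same reindexing. They agree by Mac Lane's coherence theorem.

(ii) The functor is fully faithful by definition. It is essentially surjective because $Z\cong Z\wedge S\wedge\cdots\wedge S$.
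\end{proof}

\subsection{The functor $R$}
For a spectrum $X$, consider the pointed Bousfield--Kan homotopy colimit
\[
TX(N)=\hocolim_{a\in\W_N^{\mathrm{op}}}\,\Map(Z_a,X).
\]
Explicitly, it is the diagonal of the bisimplicial pointed set
\begin{equation}\label{bisimplicial}
(p,q)\longmapsto\bigvee_{a_0\to\cdots\to a_p}\Map(Z_{a_p},X)_q.
\end{equation}
Bijections act by reindexing, so $TX$ is a symmetric sequence. By \eqref{yoneda}, the inclusion at the object $t_N$ is a natural map $VX\to TX$. We define
\[
RX(N)=\Ex^\infty TX(N),
\]
where $\Ex^\infty$ is Kan's fibrant replacement of simplicial sets, and we let $\eta_X$ be the composite $VX\to TX\to RX$.

\begin{proposition}\label{monoidal}
The functor $R$ lifts to a symmetric monoidal functor $\Sp\to\Sp$, and $\eta$ lifts to a monoidal natural transformation $\mathrm{Id}\to R$.
\end{proposition}
\begin{proof}
Write a $q$-simplex of $TX(N)$ as $(a_\bullet,u)$, with $a_\bullet$ a chain of $q$ morphisms and $u\in\Map(Z_{a_q},X)_q$. Define
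\[
TX(M)\wedge TY(N)\longrightarrow T(X\wedge Y)(M\sqcup N),\qquad
(a_\bullet,u)\wedge(b_\bullet,v)\longmapsto(a_\bullet\sqcup b_\bullet,\,u\wedge v).
\]
This product is natural for bijections, associative, commutative and unital, with unit $(t_\emptyset,\id_S)$. Indeed, these properties hold in the first coordinate by Lemma~\ref{lists}(i), and in the second because $\wedge$ is symmetric monoidal. So $T\colon\Sp\to\Seq$ is symmetric monoidal. The transformation $V\to T$ is monoidal because $t_M\sqcup t_N=t_{M\sqcup N}$.

Since $\Ex^\infty$ preserves finite products, it is symmetric monoidal on pointed simplicial sets, and $\mathrm{Id}\to\Ex^\infty$ is monoidal. Hence $R\colon\Sp\to\Seq$ is symmetric monoidal and $\eta\colon V\to R$ is monoidal.

It follows that $RS$ is a commutative monoid, that every $RX$ is an $RS$-module, and that the products $RX\otimes RY\to R(X\wedge Y)$ are $RS$-bilinear. Restrict scalars along the map of monoids $\eta_S\colon S\to RS$. Then $RX$ becomes a spectrum, and the products descend to maps of spectra $RX\wedge RY\to R(X\wedge Y)$, which are associative, commutative and unital with unit $\eta_S$. The action of $S$ on $X$ is the product $VS\otimes VX\to V(S\wedge X)\cong VX$. As $\eta$ is monoidal, $\eta_X$ is therefore $S$-linear.
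\end{proof}

\subsection{Homotopical properties}
\begin{lemma}\label{omega}
If $X$ is an $\Omega$-spectrum, then $\eta_X$ is a level equivalence.
\end{lemma}
\begin{proof}
The maps $w_a^*\colon\Map(F^N,X)\to\Map(Z_a,X)$ are natural in $a$, and they are weak equivalences by (S1). On homotopy colimits they give a weak equivalence $(B\W_N)_+\wedge X(N)\to TX(N)$. The map $X(N)\to TX(N)$ is its restriction to the vertex $t_N$ of the contractible space $B\W_N$.
\end{proof}

\begin{lemma}\label{invariance}
If $f\colon X\to Y$ is a stable equivalence of countable spectra and $N\ne\emptyset$, then $TX(N)\to TY(N)$ is a weak equivalence.
\end{lemma}
\begin{proof}
Let $\HH_N(X)$ be the category of pairs $(a,u)$ with $a\in\W_N$ and $u\colon Z_a\to X$, whose morphisms are those of $\W_N$ that commute with the maps to $X$. The pairs in which $u$ is the trivial map form a copy of $\W_N$. For fixed $q$, the simplicial set \eqref{bisimplicial} is
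\[
B\HH_N(X^{\Delta^q})\big/B\W_N,
\]
and $B\W_N$ is contractible. The map $f^{\Delta^q}$ is again a stable equivalence of countable spectra, since $X\to X^{\Delta^q}$ is levelwise a simplicial homotopy equivalence for every $X$. A degreewise weak equivalence of bisimplicial sets induces a weak equivalence of diagonals. So it suffices to prove that $B\HH_N(X)\to B\HH_N(Y)$ is a weak equivalence for every $f$ as in the statement.

Put $A=F^N$. Let $\HH(X)$ be the category of spectra $Z$ over $A\times X$ such that $Z$ is countable and cofibrant and $Z\to A$ is a stable equivalence. By Lemma~\ref{lists}(ii), the evident functor $\HH_N(X)\to\HH(X)$, which is natural in $X$, is an equivalence. We construct a functor $G\colon\HH(Y)\to\HH(X)$ such that $f_*G$ and $Gf_*$ are joined to the identities by zigzags of natural transformations. These transport along the equivalences and give the required homotopies on nerves.

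Given $Z\in\HH(Y)$, use Lemma~\ref{basic}(ii) to factor $Z\to A\times Y$ as a trivial cofibration $Z\to Z'$ followed by a fibration. Then $Z'\in\HH(Y)$. Form the pullback
\[
\xymatrix{
& Z''\ar[r]\ar[d] & A\times X\ar[d]^{A\times f}\\
Z\ar[r]^{\sim} & Z'\ar@{->>}[r] & A\times Y.
}
\]
By Lemma~\ref{basic}(i) and (S4), the map $Z''\to Z'$ is a stable equivalence. Hence so is $Z''\to A$. Since $Z''$ is countable, $GZ=(Z'')^{\cf}$ is an object of $\HH(X)$, and it is functorial in $Z$. We have natural morphisms
\[
f_*GZ\longrightarrow Z'\longleftarrow Z\qquad\text{in }\HH(Y).
\]
Now let $Z\in\HH(X)$, and apply the construction to $f_*Z$. The maps $Z\to Z'$ and $Z\to A\times X$ determine a natural map $Z\to Z''$ over $A\times X$. This gives natural morphisms
\[
Z\longleftarrow Z^{\cf}\longrightarrow(Z'')^{\cf}=Gf_*Z\qquad\text{in }\HH(X).\qedhere
\]
\end{proof}

\begin{theorem}\label{fibrant}
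The pair $(R,\eta)$ is a symmetric monoidal fibrant replacement for the positive model structure on $\Sp$.
\end{theorem}
\begin{proof}
For any spectrum $X$, consider the square
\[
\xymatrix{
X\ar[r]\ar[d]_{\eta_X} & X^{\fb}\ar[d]^{\eta_{X^{\fb}}}\\
RX\ar[r] & R(X^{\fb}).
}
\]
We claim that the bottom map is a weak equivalence in positive levels. For countable $X$ this is Lemma~\ref{invariance}. In general, $X$ is the $\aleph_1$-filtered union of its countable subspectra $X_\alpha$, and $X^{\fb}$ is the colimit of the $X_\alpha^{\fb}$ by Lemma~\ref{basic}(ii). Each $Z_a\wedge\Delta^q_+$ is countable, hence has a presentation with countably many generators and relations. By \eqref{bisimplicial}, $T$ therefore commutes with $\aleph_1$-filtered colimits. Filtered colimits of weak equivalences of simplicial sets are weak equivalences, so the claim follows.

The right-hand map is a level equivalence by Lemma~\ref{omega}, and both lower spectra are levelwise Kan complexes. Thus $R(X^{\fb})$ is an $\Omega$-spectrum, and by the claim $RX$ is a positive $\Omega$-spectrum. By (S3), the top, right-hand and bottom maps are stable equivalences. Hence so is $\eta_X$. Proposition~\ref{monoidal} completes the proof.
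\end{proof}

\begin{remark}
Positivity enters only through Lemma~\ref{lists}(ii). The category $\W_\emptyset$ has a single object and a single morphism, so $(RX)_0=\Ex^\infty X_0$. Thus $R$ is not a fibrant replacement for the stable model structure, in agreement with \cite{Lew91}.
\end{remark}

\section{The model structure on coloured operads}
From now on $\Sp$ carries the positive model structure. Products of copies of $\Sp$ carry the product model structure, which is again cofibrantly generated.

\subsection{Transfer and path objects}
We use Kan's transfer theorem \cite[Theorem 11.3.2]{Hir03} in the following form. Let $\mathcal{M}$ be a cofibrantly generated model category with generating trivial cofibrations $J$, let $\mathcal{A}$ be locally presentable, and let $U\colon\mathcal{A}\to\mathcal{M}$ have a left adjoint $\Phi$. Suppose that $U$ takes relative $\Phi J$-cell complexes to weak equivalences. Then $\mathcal{A}$ has a cofibrantly generated model structure in which $f$ is a weak equivalence or a fibration exactly when $Uf$ is one. By adjunction, relative $\Phi J$-cell complexes have the left lifting property with respect to every $f$ such that $Uf$ is a fibration.

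For a simplicial set $K$, the diagonal of $K$ makes $X\mapsto X^K$ a symmetric monoidal functor, naturally in $K$. Every operad $Y$ thus gives maps of operads
\[
Y\xrightarrow{\ s\ }Y^{\Delta^1}\xrightarrow{(p_0,p_1)}Y\times Y
\]
whose composite is the diagonal. If $Y$ is colourwise fibrant, then by (S5) the map $(p_0,p_1)$ is a colourwise fibration, and $p_0$ and $p_1$ are colourwise stable equivalences.

\subsection{Operads and their algebras}
\begin{theorem}[{\cite[Corollary 4.2]{GV}}]\label{main}
For every set $C$, the category $\Oper_C(\Sp)$ has a cofibrantly generated model structure in which a map $P\to Q$ is a weak equivalence, respectively a fibration, if and only if every map
\[
P(c_1,\dots,c_n;c)\longrightarrow Q(c_1,\dots,c_n;c)
\]
is a stable equivalence, respectively a positive stable fibration.
\end{theorem}
\begin{proof}
By Lemma~\ref{variety} and the transfer theorem, it suffices to show that a map of operads $j\colon P\to Q$ with the left lifting property with respect to all fibrations is a weak equivalence. By Theorem~\ref{fibrant}, $\eta_P\colon P\to RP$ and $\eta_Q\colon Q\to RQ$ are weak equivalences of operads with fibrant targets. Choose a lift $r$ in the first square below, and then a lift $H$ in the second:
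\[
\xymatrix@C=3.5pc{
P\ar[r]^{\eta_P}\ar[d]_j & RP\ar[d]\\
Q\ar[r]\ar@{.>}[ur]^{r} & {*}
}
\qquad\qquad
\xymatrix@C=5pc{
P\ar[r]^-{s\circ\eta_Q\circ j}\ar[d]_j & (RQ)^{\Delta^1}\ar[d]^{(p_0,p_1)}\\
Q\ar[r]_-{(\eta_Q,\,Rj\circ r)}\ar@{.>}[ur]^{H} & RQ\times RQ.
}
\]
The second square commutes because $Rj\circ r\circ j=Rj\circ\eta_P=\eta_Q\circ j$. Since $p_0H=\eta_Q$, the map $H$ is a weak equivalence. Hence so is $p_1H=Rj\circ r$. Also $r\circ j=\eta_P$ is a weak equivalence. So $Ur$ has both a left and a right inverse in the homotopy category of $(\Sp)^D$. Therefore $r$ is a weak equivalence, and so is $j$.
\end{proof}

\begin{corollary}\label{algebras}
For every coloured operad $O$ in $\Sp$, the $O$-algebras in $\Sp$ form a model category with colourwise weak equivalences and fibrations.
\end{corollary}
\begin{proof}
The proof of Lemma~\ref{variety} applies, with the simplices of $O$ indexing the additional operations. If $X$ is an $O$-algebra, then $RX$ is an $RO$-algebra and $X^K$ is an $O^K$-algebra. Restriction along $O\to RO$ and $O\to O^K$ makes them $O$-algebras, and makes $\eta_X$, $s$, $p_0$ and $p_1$ maps of $O$-algebras. The proof of Theorem~\ref{main} now applies word for word.
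\end{proof}

\begin{remark}
Taking suspension spectra of a simplicial operad, Corollary~\ref{algebras} recovers the admissibility theorem of \cite{EM06}, including the cases of associative and commutative ring spectra. For spectrum-valued operads the statement is known from \cite{Har09} and \cite{PS19}. The filtrations in those papers also yield rectification and cofibrancy results, which our argument does not address.
\end{remark}

\section{Localization of algebras and modules}
\subsection{Algebras over cofibrant operads}
Let $\E$ be a monoidal $\V$-model category in the sense of \cite[\S4.1]{GV}. Write $\Hom$ for its $\V$-valued hom, and $\hom$ for the derived version formed with cofibrant and fibrant replacements. Let $(L,\lambda)$ be an enriched homotopical localization \cite[Definition 5.1]{GV}. We need only the following parts of that definition: $L\colon\E\to\E$ takes fibrant values, $\lambda_X\colon X\to LX$ is a natural cofibration, and $\hom(\lambda_X,LY)$ is a weak equivalence for all $X$ and $Y$. A map $f$ is an \emph{$L$-equivalence} if $Lf$ is a weak equivalence.

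\begin{theorem}[{\cite[Theorem 5.2, Remark 5.3]{GV}}]\label{localization}
Assume that one-coloured operads in $\V$ carry the transferred model structure. Let $P$ be a cofibrant operad, and let $X$ be a $P$-algebra that is cofibrant in $\E$. Suppose that $\lambda_X^{\otimes n}$ is an $L$-equivalence for all $n\ge1$, or that $\V=\E$. Then $LX$ has a $P$-algebra structure making $\lambda_X$ a map of $P$-algebras, and any two such structures agree in the homotopy category of operads.
\end{theorem}
\begin{proof}
We check that $\rho_n=\Hom(\lambda_X^{\otimes n},LX)$ is a trivial fibration for all $n$. For $n=0$ it is an identity. For $n\ge1$ it is a fibration and computes $\hom(\lambda_X^{\otimes n},LX)$, because $\lambda_X^{\otimes n}$ is a cofibration between cofibrant objects. In particular, $\rho_1$ is a trivial fibration. By naturality of $\lambda$, the maps $\hom(f,LX)$ and $\hom(Lf,LX)$ are weakly equivalent for every $f$, which settles the first case. If $\V=\E$ and $n\ge2$, then $\rho_n$ is a composite of maps isomorphic to $\Hom(K,\rho_1)$ with $K$ cofibrant, and these are trivial fibrations.

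The pullbacks
\[
\End(\lambda_X)(n)=\Hom(X^{\otimes n},X)\times_{\Hom(X^{\otimes n},LX)}\Hom((LX)^{\otimes n},LX)
\]
form an operad. A map $P\to\End(\lambda_X)$ is a pair of $P$-algebra structures on $X$ and $LX$ for which $\lambda_X$ is a map of algebras; see \cite[Theorem 3.5]{BM03}. The projection $\End(\lambda_X)\to\End(X)$ is a trivial fibration, being a pullback of $\rho_n$ in arity $n$. Since $P$ is cofibrant, the given map $P\to\End(X)$ lifts along it, and any two lifts agree in the homotopy category.
\end{proof}

\subsection{Module spectra}
\begin{corollary}[{\cite[Corollary 5.5]{GV}}]
Let $(L,\lambda)$ be a homotopical localization of $\Sp$ enriched over $\Sp$. Let $\Lambda$ be a cofibrant ring spectrum and $M$ a $\Lambda$-module that is cofibrant as a spectrum. Then $LM$ has a $\Lambda$-module structure, unique up to homotopy, for which $\lambda_M$ is $\Lambda$-linear.
\end{corollary}
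\begin{proof}
Operads and ring spectra have model structures by Theorem~\ref{main} and Corollary~\ref{algebras}. The $\Lambda$-modules are the algebras over the operad $P_\Lambda$ that is $\Lambda$ in arity one and trivial elsewhere. The functor $\Lambda\mapsto P_\Lambda$ is left adjoint to $P\mapsto P(1)$, which preserves trivial fibrations. So $P_\Lambda$ is cofibrant, and Theorem~\ref{localization} applies with $\V=\E=\Sp$.
\end{proof}

\end{document}
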